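\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gst}{g_{\Z}}
\newcommand{\ga}{g_{\mathrm{alg}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[$\Z$--slice surfaces on a prescribed Seifert surface]{$\Z$--slice surfaces and balanced algebraic unknotting on a prescribed Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller and Lewark showed that the $\Z$--slice genus of a knot is the least genus of a cobordism in $S^3$ to a knot with Alexander polynomial~$1$. We show that every $\Z$--slice surface is isotopic to such a cobordism capped off by a disk, and we study when the cobordism can be found inside a given Seifert surface. If the Alexander polynomial is monic, every Seifert surface realizes the $\Z$--slice genus, and the balanced algebraic unknotting can be done by twisting that surface along arcs. In general there is an obstruction, phrased in terms of bordered Seifert matrices, which is complete outside of one extremal case. It gives a negative answer to a question of Feller and Lewark: there are knots of $\Z$--slice genus one with a minimal Seifert surface of arbitrarily large genus $G$ that contains no such cobordism of genus less than $G/2$.
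\end{abstract}
\maketitle

\section{Introduction}

Our aim is the following theorem.

\begin{thm}\label{thm:main}
Let $F$ be a $\Z$--slice surface of genus $g$ for a knot $K\subset S^3$ with Alexander polynomial $\Delta$.
\begin{enumerate}[label=(\roman*)]
\item Some Seifert surface for $K$ carries $F$.
\end{enumerate}
Now let $\Sigma$ be any Seifert surface for $K$, of genus $G$, and assume $2g<\deg\Delta$.
\begin{enumerate}[label=(\roman*),resume]
\item If $2g>G$, or if the leading coefficient of $\Delta$ is not divisible by $p^{2g}$ for any prime $p$, then $\Sigma$ carries $F$. This applies in particular to all fibred knots.
\item If $\Sigma$ carries $F$, then $e_g(\Sigma)\le G-g$. If $2g>r(K)$, the converse holds as well.
\end{enumerate}
\end{thm}

Let us explain the terms. A \emph{$\Z$--slice surface} for $K$ is a locally flat, compact, connected, oriented surface in $B^4$ with boundary $K$ whose complement has fundamental group $\Z$. The least genus of such a surface is $\gst(K)$. The degree of $\Delta$ is its breadth.

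Suppose that a knot $J$ with Alexander polynomial $1$ bounds a subsurface $\Sigma_J$ in the interior of $\Sigma$. We call the rest of $\Sigma$ a \emph{3D--cobordism in $\Sigma$}. Pushing it into $B^4$ and capping off $J$ with Freedman's $\Z$--slice disk \cite[11.7B]{FQ} produces a $\Z$--slice surface $F_J$ for $K$; see \cite[Section~1.5]{FL}. We say that $\Sigma$ \emph{carries} $F$ if $F$ is topologically ambiently isotopic, relative to $S^3$, to such an $F_J$.

For a Seifert matrix $V$ of $\Sigma$, let $e_g(\Sigma)\in\{0,1,\dots,\infty\}$ be the least $e$ such that there is a square matrix over $\Z[[t]]$ of the form
\begin{equation}\label{eq:border}
D=\begin{pmatrix}V-tV^\top&*\\ *&*\end{pmatrix},\qquad\text{of size }2G+2g,\qquad\text{with }\det D=t^e.
\end{equation}
We call $D$ a \emph{bordering} of \emph{exponent} $e$. No symmetry is required of it. Finally, with $H$ the Alexander module over $\Lambda=\Z[t^{\pm1}]$, let $r(K)$ be the largest dimension of $H/\mathfrak mH$ over $\Lambda/\mathfrak m$, for $\mathfrak m$ a maximal ideal. One has $r(K)\le2\gst(K)$. So the hypothesis $2g>r(K)$ can only fail if $g=\gst(K)$ and this bound is attained.

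\subsection{Three-dimensional consequences}
The main theorem of Feller and Lewark \cite[Theorem~1.1]{FL} states that the following are equivalent: $K$ has a $\Z$--slice surface of genus $g$; there is a genus $g$ cobordism in $S^3$ from $K$ to a knot with Alexander polynomial $1$; $g$ positive and $g$ negative crossing changes turn $K$ into such a knot; the Blanchfield pairing has a Hermitian presentation matrix $A(t)$ of size $2g$ with $A(1)$ of signature zero.

Theorem~\ref{thm:main}(i) upgrades the passage from four to three dimensions from genera to isotopy classes. Parts (ii) and (iii) allow one to fix the Seifert surface in advance. The range $2g<\deg\Delta$ is the one in which existence is at issue, because every Seifert surface contains a 3D--cobordism of genus $\frac12\deg\Delta$ \cite[Proposition~2]{Fe}.

\begin{corollary}\label{cor:tfae}
Let $\Sigma$ be a Seifert surface of genus $G$ for $K$, and let $1\le g\le G$. Assume that $2g>G$, or that no $2g$--th power of a prime divides the leading coefficient of $\Delta$. Then the following are equivalent.
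\begin{enumerate}
\item $K$ has a $\Z$--slice surface of genus $g$.
\item $\Sigma$ contains a 3D--cobordism of genus $g$.
\item A knot with Alexander polynomial $1$ is obtained from $K$ by $g$ positive and $g$ negative crossing changes, performed by successive full twists of $\Sigma$ along properly embedded arcs.
\end{enumerate}
\end{corollary}

\subsection{The algebraic genus of a fixed Seifert surface}
Let $\ga(\Sigma)$ be the least genus of a 3D--cobordism in $\Sigma$. It depends only on the Seifert form $\theta$, and is denoted by $\widetilde{\ga}(\theta)$ in \cite{FL18}. By \cite{FL}, its minimum over all $\Sigma$ is $\gst(K)$. Feller and Lewark asked whether every Seifert surface attains this minimum \cite[Section~2.1]{FL18}. McCoy showed that every Seifert surface does so after sufficiently many stabilizations, and pointed out that it is unknown which surfaces attain it \cite{Mc}. By Corollary~\ref{cor:tfae}, they all do if $\Delta$ is monic. In general, we have the following.

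\begin{corollary}\label{cor:formula}
Let $g_0$ be the least integer $g\ge\gst(K)$ with $e_g(\Sigma)\le G-g$. Then $\ga(\Sigma)=g_0$, unless $2g_0=r(K)$, in which case $\ga(\Sigma)\in\{g_0,g_0+1\}$. Moreover,
\[\ga(\Sigma)\le\max\{\gst(K),\lfloor G/2\rfloor+1\}.\]
\end{corollary}

Neither the exception nor the term $\lfloor G/2\rfloor+1$ can be dropped, and the answer to the question of Feller and Lewark is no.

\begin{thm}\label{thm:examples}
\begin{enumerate}[label=(\alph*)]
\item The connected sum of the pretzel knot $P(5,3,7)$ with its reversed mirror image has $\gst=1$. Its standard genus two Seifert surface $\Sigma$ has $e_1(\Sigma)=0$ and $\ga(\Sigma)=2$.
\item For every $G\ge3$, there is a knot of genus $G$ with $\gst=1$ that has a Seifert surface $\Sigma$ of genus $G$ with $\ga(\Sigma)\ge G/2$. Every surface $\Sigma'$ obtained by adding $j$ tubes to $\Sigma$ has $\ga(\Sigma')\ge G/2-j$.
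\end{enumerate}
\end{thm}

For $2g=r(K)$, Proposition~\ref{prop:bordering} gives a finer criterion, which depends on $F$. It leaves one case undecided: that in which the least exponent occurring there is exactly $G-g$, and the first homology of the double branched covering needs $2g$ generators.

\subsection{Proof of Theorem~\ref{thm:main}}
We assemble the proof here from results of the later sections. Proposition~\ref{prop:realization} translates the statement that $\Sigma$ carries $F$ into the existence of a special basis of a free $\Lambda$--module attached to $F$. It rests on the classification of $\Z$--slice surfaces by Conway and Powell \cite{CP}. Proposition~\ref{prop:bordering}, the core of the paper, constructs such a basis from a bordering, by modifying vector bundles on the projective line over $\Z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) is proved in Section~\ref{subsec:some}.

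(iii) The first assertion is part of Proposition~\ref{prop:bordering}. If $2g>r(K)$, then every bordering is adapted to $F$ by Lemma~\ref{lem:adapted}, and $\dim H/(p,t+1)H<2g$ for all primes $p$. So Proposition~\ref{prop:bordering} gives the converse.

(ii) We factor $V-tV^\top=M'E$ over $\Z[t]$ so that $\det E=\pm t^j$ with $j<G-g$, and $M'(0)$ has corank less than $2g$ modulo every prime. If $2g>G$, take $E=I$. Indeed, $V$ has rank at least $G$ modulo every prime, as $V-V^\top$ is unimodular. In the other case, as long as the constant term of our matrix is singular, make a column divisible by $t$ with integral column operations, and divide it by $t$. This stops after $j=G-\frac12\deg\Delta$ steps. Then $\det M'(0)$ is the leading coefficient of $\Delta$ up to sign, which bounds the coranks as required.

The Smith form of $M'(0)$ now has fewer than $2g$ entries that are not units. So $M'$ can be bordered by $2g$ rows and columns to a matrix $D'$ that is invertible over $\Z[[t]]$. After rescaling the last row, $D'(E\oplus I)$ is a bordering of exponent $j<G-g$. Also, $H\otimes_\Lambda\Z((t))$ is generated by fewer than $2g$ elements, and by transposition so is $H\otimes_\Lambda\Z((t^{-1}))$. Lemma~\ref{lem:adapted} and Proposition~\ref{prop:bordering} finish the proof.
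\end{proof}

\subsection{Structure of the paper}
Section~\ref{sec:prel} fixes notation. The four-dimensional, three-dimensional and arithmetic arguments occupy Sections~\ref{sec:4D}, \ref{sec:3D} and~\ref{sec:bundles}, respectively. Section~\ref{sec:calc} proves Corollary~\ref{cor:formula} and Theorem~\ref{thm:examples}.

\section{Preliminaries}\label{sec:prel}
The involution $t\mapsto t^{-1}$ is denoted by a bar, and pairings are anti-linear in the first variable. For tuples $x,y$ and a pairing $b$, we write $b(x,y)$ for the matrix $(b(x_i,y_j))$. We normalize $\Delta$ by $\overline\Delta=\Delta$ and $\Delta(1)=1$.

\subsection{Equivariant linking numbers}
Let $\widetilde E$ be the infinite cyclic covering of the exterior of $K$, so that $H=H_1(\widetilde E)$. For $1$--cycles $\alpha,\alpha'$ in $\widetilde E$ with disjoint projections, choose a chain $c$ with $\partial c=\Delta\alpha'$, and put
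\[\lk_\Lambda(\alpha,\alpha')=\Delta^{-1}\sum_k(\alpha\cdot t^{-k}c)\,t^k\in\Q(t).\]
This is the usual Hermitian equivariant linking number.

\subsection{Seifert surfaces}
Let $Y$ be the knot exterior cut open along $\Sigma$, and fix a copy of $Y$ in $\widetilde E$. The linking number identifies $L=H_1(Y)$ with the dual of $H_1(\Sigma)$. Label the sides of $\Sigma$ so that, for a curve $\gamma$ on $\Sigma$, the cycle $\gamma^+-t\gamma^-$ bounds an annulus in $\widetilde E$. In dual bases, the push-offs $\gamma\mapsto\gamma^\pm$ have matrices $V$ and $V^\top$. Put
\[M=V-tV^\top,\qquad\text{so that}\qquad\det M=t^G\Delta.\]
Then $H$ is the cokernel of $M$ on $L\otimes\Lambda$, and we write $[\xi]$ for the class of $\xi$. As $\det M$ is non-zero modulo every prime, $H$ has no $\Z$--torsion.

For disjoint cycles in $Y$, the difference $\beta=\lk-\lk_\Lambda$ depends only on their classes in $L$. Extend it sesquilinearly to $L\otimes\Lambda$. The annulus just mentioned shows that $\beta(\alpha,M\gamma)=(1-t)\lk(\alpha,\gamma)$. Hence
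\begin{equation}\label{eq:beta}
\beta(\xi,\eta)=(1-t)\,\overline\xi^\top M^{-1}\eta.
\end{equation}

Let $\xi=(\xi_1,\dots,\xi_n)$, with $n$ even, be a basis of a summand of $L$, and let $U\subset H_1(\Sigma)$ be its annihilator. Computing one determinant in two ways gives
\begin{equation}\label{eq:jacobi}
\det(M|_U)=\det\begin{pmatrix}M&\xi\\ \xi^\top&0\end{pmatrix}=(1-t)^{-n}\det M\cdot\det\beta(\xi,\xi).
\end{equation}
If the intersection form is unimodular on $U$, then $U=H_1(\Sigma_J)$ for a subsurface with one boundary curve $J$, since mapping classes realize all symplectic automorphisms. In that case $\det(M|_U)=t^{\operatorname{rk}U/2}\Delta_J$.

\section{The four-dimensional part of the proof}\label{sec:4D}
From now on, $n=2g$ and $d=G-g$.

\subsection{The form of a $\Z$--slice surface}
Let $W$ be the exterior of $F$. We use the following facts from \cite[Sections~3 and~5]{CP}. The module $H_2(W;\Lambda)$ is free of rank $n$, and its intersection form $\lambda$ is non-degenerate. The module $H_2(W,\partial W;\Lambda)$ is its dual lattice, and the quotient of the two is
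\[H_1(\partial W;\Lambda)=H\oplus(\Lambda/(t-1))^n.\]
By \cite[Theorem~1.3]{CP}, two $\Z$--slice surfaces for $K$ are ambiently isotopic relative to $S^3$ if there is an isometry of their forms $\lambda$ that induces the identity on $H$.

Let $P\subset H_2(W,\partial W;\Lambda)$ be the preimage of $H$, let $\pi\colon P\to H$ be the projection, and let $b$ be the $\Q(t)$--valued extension of $\lambda$ to $P$. The description of the quotient shows that $P=(1-t)H_2(W,\partial W;\Lambda)$. So $P$ is free of rank $n$, and
\[\ker\pi=H_2(W;\Lambda)=\{y\in P\otimes\Q(t)\mid b(P,y)\subset(1-t)\Lambda\}.\]
For a basis $x$ of $P$, it follows that $b(x,x)=(1-t)N^{-1}$, where $N$ is a matrix over $\Lambda$ whose columns span $\ker\pi$. Thus $N$ presents $H$. In particular $b$ vanishes at $t=1$, and since $b$ is Hermitian,
\begin{equation}\label{eq:det}
\det b(x,x)=\pm\,t^{-g}(1-t)^n/\Delta.
\end{equation}

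A $2$--chain $S$ in the covering of $W$ with boundary in $\widetilde E$ represents a class in $P$, with $\pi[S]=[\partial S]$. If $S,S'$ are two such chains whose boundaries have disjoint projections, then
\begin{equation}\label{eq:chains}
b([S],[S'])=S\cdot_\Lambda S'-\lk_\Lambda(\partial S,\partial S'),
\end{equation}
where $\cdot_\Lambda$ is the equivariant intersection number. To see this, close up $\Delta S'$ with a chain in $\widetilde E$, and intersect the resulting cycle with $S$. As a consequence,
\begin{equation}\label{eq:cong}
b(x,y)\equiv\beta(\xi,\eta)\pmod\Lambda\qquad\text{whenever }\pi(x)=[\xi]\text{ and }\pi(y)=[\eta].
\end{equation}

\begin{prop}\label{prop:realization}
The surface $\Sigma$ carries $F$ if and only if there are a basis $x$ of $P$ and a tuple $\xi\in L^n$ with
\[\pi(x)=[\xi]\qquad\text{and}\qquad b(x,x)=\beta(\xi,\xi).\]
In that case, $\xi$ is a basis of a summand of $L$, and the determinant \eqref{eq:jacobi} equals $t^d$.
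\end{prop}
\begin{proof}
First let $F=F_J$. In a collar $S^3\times[0,1]$ of $S^3=S^3\times\{0\}$, we may take $F_J$ to be the union of $K\times[0,\frac13]$, the cobordism at level $\frac13$, and $J\times[\frac13,1]$. Over the collar, the infinite cyclic covering is obtained by cutting along
\[\Sigma\times[0,\tfrac13]\ \cup\ \Sigma_J\times[\tfrac13,1].\]
Let $\xi$ be a basis of the annihilator of $H_1(\Sigma_J)$. A curve $\alpha\subset Y$ whose class lies in this annihilator bounds a surface $S_\alpha$ in $S^3\setminus\Sigma_J$. For $\frac13<u<1$, the chain $\alpha\times[0,u]\cup S_\alpha\times\{u\}$ avoids the cut, and so lifts to a single sheet. The equivariant intersection number of two such chains, taken at different levels, is the ordinary linking number of their boundaries. By \eqref{eq:chains}, we obtain $x\in P^n$ with $\pi(x)=[\xi]$ and $b(x,x)=\beta(\xi,\xi)$. Comparing \eqref{eq:jacobi} with \eqref{eq:det} shows that $x$ is a basis. An isotopy relative to $S^3$ preserves $(P,b,\pi)$, so the condition is necessary.

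Conversely, let $x$ and $\xi$ be given. By \eqref{eq:beta} and \eqref{eq:det} at $t=1$, the matrix $\xi^\top(V-V^\top)^{-1}\xi$ is unimodular. Hence $\xi$ is a basis of a summand, and the intersection form is unimodular on its annihilator $U$. Write $U=H_1(\Sigma_J)$. By \eqref{eq:jacobi} and \eqref{eq:det}, $\Delta_J=1$. The first paragraph provides a basis $x'$ for the module of $F_J$ that has the same Gram matrix and the same image in $H$ as $x$. The map $x\mapsto x'$ restricts to an isometry of the forms $\lambda$ that induces the identity on $H$. So $F$ and $F_J$ are isotopic by the theorem of Conway and Powell.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{subsec:some}
We use the classical technique of prescribing equivariant linking numbers by crossing changes; compare \cite{BF,CPP}. Fix a basis $x$ of $P$. Choose a framed link $\alpha_1,\dots,\alpha_n$ in the exterior of $K$, with lifts to $\widetilde E$ that represent the $\pi(x_i)$. By \eqref{eq:chains}, the Hermitian matrix $b(x,x)+\lk_\Lambda(\alpha,\alpha)$ has entries in $\Lambda$.

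A crossing change between $\alpha_i$ and $\alpha_j$, guided by a suitable arc, adds $\pm t^k$ to the entry $(i,j)$ and $\pm t^{-k}$ to the entry $(j,i)$, with sign and exponent of our choice. For $i=j$, it adds $\pm(t^k+t^{-k})$ up to a constant. The classes in $H$ do not change. So we may assume that the matrix is constant.

Take any Seifert surface transverse to the link, and isotope the link so that each lifted component meets $Y$. The lifts are cut into arcs lying in copies $t^kY$. Pick an arc with $|k|$ maximal. If $k\neq0$, both of its neighbours lie in the adjacent copy that is closer to $Y$. Tubing the surface along the projection of this arc removes two intersection points, and moves the arc into that copy. After finitely many steps, all lifted components lie in $Y$. Let $\xi$ be the tuple of their classes in $L$. Then $\pi(x)=[\xi]$, and $b(x,x)-\beta(\xi,\xi)$ is constant. It vanishes at $t=1$, so it is zero. Now apply Proposition~\ref{prop:realization}.\qed

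\section{The three-dimensional part of the proof}\label{sec:3D}
Let $\theta$ be the Seifert form of $\Sigma$, and put $\omega(x,y)=\theta(x,y)-\theta(y,x)$. We will use the following observation, which one checks by expanding $\det(\theta-t\theta^\top)$ along the row and column of $v$.
\begin{itemize}
\item[($*$)] If $\theta(\,\cdot\,,v)=0$ and $\omega(v,w)=1$, then restricting $\theta$ to the $\omega$--orthogonal complement of $v$ and $w$ does not change the Alexander polynomial.
\end{itemize}
The use of an oddly framed curve in the next proof is as in \cite{Li}.

\begin{lemma}\label{lem:twists}
If $\Sigma$ contains a 3D--cobordism of genus $g$, then Corollary~\ref{cor:tfae}(3) holds.
\end{lemma}
\begin{proof}
Every primitive linear form $u$ on $H_1(\Sigma)$ is given by intersection with a properly embedded arc. The two full twists along this arc are a positive and a negative crossing change of $K$, and they change $\theta$ to $\theta\pm u\otimes u$.

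Choose $v,w$ in the $\omega$--orthogonal complement of $H_1(\Sigma_J)$ with $\omega(v,w)=1$. One of $v,w,v+w$ has odd framing, so we may assume $\theta(v,v)=2k+1$. Since $2k+1$ is coprime to $k(k+1)$, adding a multiple of $v$ to $w$ achieves $\theta(w,v)\equiv1$ modulo $k(k+1)$. Put
\[u=\theta(\,\cdot\,,v)-k\,\omega(\,\cdot\,,w),\qquad u'=u-\omega(\,\cdot\,,w).\]
Then $u(v)=k+1$, $u'(v)=k$ and $u(w)=u'(w)=\theta(w,v)$, so $u$ and $u'$ are primitive. The form $\theta'=\theta-u\otimes u+u'\otimes u'$ satisfies $\theta'(\,\cdot\,,v)=0$, and agrees with $\theta$ on the complement of $v$ and $w$.

Continue in this complement, extending the new linear forms by zero on $v$ and $w$. After $g$ rounds, ($*$) shows that the Alexander polynomial is that of $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tfae}]
(1) $\Rightarrow$ (2): For $2g<\deg\Delta$, this is Theorem~\ref{thm:main}(ii). Otherwise, start with the 3D--cobordism of genus $\frac12\deg\Delta$ from \cite[Proposition~2]{Fe}. If $\Sigma_J$ has positive genus, its Seifert form is singular, so by ($*$) we can lower its genus by one while keeping $\Delta_J=1$. Repeat this until the cobordism has genus $g$.

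(2) $\Rightarrow$ (3) is Lemma~\ref{lem:twists}, and (3) $\Rightarrow$ (1) follows from \cite[Theorem~1.1]{FL}.
\end{proof}

\section{The arithmetic part of the proof}\label{sec:bundles}
In this section, we assume $n=2g<\deg\Delta$. Then $\Delta\ne1$, so $n\ge2$.

\subsection{Lattices and vector bundles}
Let $\Bbbk$ be $\Z$, $\Z[1/m]$, $\Z_p$ or a field, and put $s=t^{-1}$. We write
\[P_\Bbbk=P\otimes\Bbbk,\qquad P^\infty_\Bbbk=P\otimes_\Lambda\Bbbk((s)),\qquad P^0_\Bbbk=P\otimes_\Lambda\Bbbk((t)),\]
and likewise for $H$. The form $b$ extends to a pairing $P^\infty_\Bbbk\times P^0_\Bbbk\to\Delta^{-1}\Bbbk((t))$. The form $\beta$ extends in the same way, and \eqref{eq:cong} holds modulo $\Bbbk((t))$.

A \emph{lattice} at $\infty$ is the $\Bbbk[[s]]$--span of a basis of $P^\infty_\Bbbk$. Its \emph{index} is the $s$--adic valuation of the determinant of this basis, relative to a fixed basis of $P$. Lattices at $0$ are defined using $\Bbbk[[t]]$. Lattices $A$ at $\infty$ and $C$ at $0$ extend $P_\Bbbk$ to a vector bundle $\E(A,C)$ on $\PP^1_\Bbbk$, with global sections $P_\Bbbk\cap A\cap C$.

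If $\Bbbk$ is a field, or if the leading coefficient of $\Delta$ is a unit in $\Bbbk$, then $b$ is a perfect pairing with values in $\Bbbk((t))$, and $A$ has a dual lattice $A^\vee$ at $0$. The degree of $\E(A,A^\vee)$ does not depend on $A$. It is the $t$--adic valuation of \eqref{eq:det}, and in characteristic zero it equals $\frac12\deg\Delta-g>0$.

We call a bundle $\E$ \emph{nef} if $H^1(\E(-1))=0$. Equivalently, over each residue field of $\Bbbk$ it is a sum of line bundles of non-negative degree. Enlarging a lattice preserves this property. For nef bundles, $H^0(\E(-1))$ and $H^0(\E)$ commute with base change. A nef bundle $\E(A,C)$ of degree zero is trivial, and a basis of its global sections is then a basis of $P_\Bbbk$, of $A$ and of $C$.

\subsection{Bundles over a field}
Let $\kappa$ be a field. The \emph{type} of a lattice $A$ is the tuple $(f_i)$ with $\E(A,A^\vee)\cong\bigoplus\OO(f_i)$. A type is \emph{balanced} if its entries differ by at most one. The next lemma holds for any non-degenerate $\kappa(t)$--valued Hermitian form on a free $\kappa[t^{\pm1}]$--module of finite rank.

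\begin{lemma}\label{lem:balance}
If the type of $A$ is not constant, then there is a sublattice $A'\subset A$ of colength one whose type arises by lowering a largest entry by one and raising a smallest entry by one. In particular, lattices of balanced type exist.
\end{lemma}
\begin{proof}
The sublattices $A'$ correspond to lines in the fibre at $0$. The lattice $(A')^\vee$ arises from $A^\vee$ by allowing a simple pole along the line, and $A'/sA$ is the hyperplane in the fibre at $\infty$ that is orthogonal to the line.

Choose the line outside of the sum of the summands of non-minimal degree, and not orthogonal to the sum of the summands of maximal degree. This excludes two proper subspaces, so it is possible over any field. After a change of splitting, the line is the fibre of a summand of minimal degree, and enlarging $A^\vee$ raises that degree by one. The maximal degree is unchanged, and the summands of maximal degree remain. After another change of splitting, the hyperplane therefore contains the fibres of all summands but one, which has maximal degree. Shrinking $A$ lowers that degree by one.
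\end{proof}

\begin{lemma}\label{lem:field}
Let $a$ be a basis of $P^\infty_\kappa$, spanning the lattice $A$. Let $\Phi\in\GL_n(\kappa((t)))$ be such that the valuation of $\det\Phi$ is the degree of $\E(A,A^\vee)$. Assume that
\[\Phi\notin t^{\Z}\GL_n(\kappa[[t]]),\qquad\text{or}\qquad N(-1)\ne0\text{ over }\kappa.\]
Then there is $\gamma\in\SL_n(\kappa((s)))$ such that $a\gamma$ and the basis $c$ of $P^0_\kappa$ with $b(a\gamma,c)=\Phi$ span lattices defining a trivial bundle.
\end{lemma}
\begin{proof}
Let $\mu$ be the tuple of exponents in the Smith form of $\Phi$. Write $f\preceq\mu$ if $f$ arises from $\mu$ by reordering and by steps $(f_i,f_j)\mapsto(f_i-1,f_j+1)$ with $f_i\ge f_j+2$. The balanced tuple with the same sum as $\mu$ satisfies this. So does $(k+1,k,\dots,k,k-1)$, if $\mu$ is non-constant with sum $nk$.

\emph{Step I: there is a lattice $A_1$ of the same index as $A$ and of type $f\preceq\mu$.} Multiplication by $s$ preserves types and raises indices by $n$. So it suffices to find lattices of type $\preceq\mu$ for all large indices. Iterating Lemma~\ref{lem:balance} raises the index by one at each step, leads to a balanced type, and preserves a non-constant balanced type. If the type is $(k,\dots,k)$, any sublattice of colength one has the same type or type $(k+1,k,\dots,k,k-1)$, and the lemma leads back from there. This settles the case that $\mu$ is not constant.

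Let $\mu=(k,\dots,k)$, so that $N(-1)\ne0$. A lattice of balanced type then has type $\mu$. Hence $P_\kappa$ has a basis $x$ with $b(x,x)\in t^k\GL_n(\kappa[[t]])$. We claim that $b(v,v)\ne0$ for some $v$ in the $\kappa$--span of $x$. Otherwise, $b(x,x)$ is alternating as well as Hermitian, so $\overline{b(x,x)}=-b(x,x)$. For $N=(1-t)b(x,x)^{-1}$ this means $\overline N=t^{-1}N$. The coefficients of $t^i$ and $t^{1-i}$ in $N$ then agree for all $i$, so $N(-1)=0$, a contradiction.

The valuation $w$ of $b(v,v)$ is at least $k$. Embed $P_\kappa/\kappa[t^{\pm1}]v$ into $v^\perp$ by orthogonal projection, and choose a lattice $A'$ of balanced type for it. For $i\in\Z$, put $A_{(i)}=\kappa[[s]]\,s^iv\oplus A'$. There is an exact sequence
\[0\to\OO(w)\to\E(A_{(i)},A_{(i)}^\vee)\to\E(A',(A')^\vee)\to0.\]
The quotient is balanced of degree $nk-w\le(n-1)k$, so its summands have degree at most $k\le w$. Hence the sequence splits. All $A_{(i)}$ thus have the same type, and their indices run through $\Z$. Applying Lemma~\ref{lem:balance} the same number of times to each of them produces lattices of type $\mu$ of every index.

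\emph{Step II: there is a polynomial matrix with Smith form $\operatorname{diag}(t^{\mu_i})$ whose $i$--th row has degree at most $f_i$.} Here we add a common integer to all $f_i$ and $\mu_i$ to make them non-negative, which amounts to a twist at $0$. The statement is a case of Rosenbrock's theorem \cite{Ro}, and we recall the proof. For $f=\mu$, take the diagonal matrix. Suppose we have a matrix for $f$, and $f_i\ge f_j+2$. The determinant has degree $\sum f_l$. After constant column operations, we may therefore assume that the coefficients of $t^{f_l}$ in the rows $l=1,\dots,n$ form the identity matrix. Add $t$ times column $j$ to column $i$. Row $j$ now has degree $f_j+1$, and the other bounds persist. In rows $i$ and $j$, the terms of degree $f_i$ and $f_j+1$, respectively, occur only in column $i$. Subtracting a multiple of $t^{f_i-f_j-1}$ times row $j$ from row $i$ lowers the degree of row $i$ to at most $f_i-1$.

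\emph{Step III.} The columns of this matrix are sections of $\bigoplus\OO(f_i)$ that form a basis away from $0$. So $\E(A_1,C_1)$ is trivial for a lattice $C_1$ whose position relative to $A_1^\vee$ is $\mu$. Hence $A_1$ and $C_1$ have bases $a_1$ and $c$ with $b(a_1,c)=\Phi$. Changing bases by diagonal matrices in the Smith form, we may multiply the determinant of $a_1$ by any unit. Since $A_1$ and $A$ have the same index, we can arrange that $a_1=a\gamma$ with $\det\gamma=1$.
\end{proof}

\subsection{From borderings to 3D--cobordisms}
Write a bordering as
\[D=\begin{pmatrix}M&\eta\\ \overline\alpha^\top&Z\end{pmatrix},\qquad\alpha\in L[[s]]^n,\quad\eta\in L[[t]]^n.\]
We call it \emph{adapted to $F$} if $P^\infty_\Z$ has a basis $a$ with $\pi(a)=[\alpha]$ in $H^\infty_\Z$.

\begin{lemma}\label{lem:adapted}
If $H^\infty_\Z$ is locally generated by fewer than $n$ elements, then every bordering is adapted to $F$.
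\end{lemma}
\begin{proof}
As $D$ is invertible over $\Z((t))$ and $\overline M^\top=-sM$, the $[\alpha_i]$ generate $H^\infty_\Z$. The ring $\Z((s))$ is a principal ideal domain, so $\Z((s))/(\Delta)$ is a finite product of local rings. Over a local ring, two epimorphisms from a free module of rank $n$ onto the same module differ by an automorphism. If the module needs fewer than $n$ generators, some basis vector lies in the kernel, and rescaling it makes the determinant $1$. Over a finite product of local rings, $\SL_n$ is generated by elementary matrices. So the automorphism lifts to $\SL_n(\Z((s)))$.
\end{proof}

\begin{prop}\label{prop:bordering}
If $\Sigma$ carries $F$, there is a bordering of exponent $d$ adapted to $F$. Conversely, suppose there is a bordering of exponent $e$ adapted to $F$, where either $e<d$, or $e=d$ and $\dim H/(p,t+1)H<n$ for all primes $p$. Then $\Sigma$ carries $F$.
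\end{prop}

For the proof, we describe $L$ by gluing. Put $L_\Bbbk=L\otimes\Bbbk$ and
\[T^\infty_\Bbbk=L_\Bbbk[[s]]/sML_\Bbbk[[s]],\qquad T^0_\Bbbk=L_\Bbbk[[t]]/ML_\Bbbk[[t]].\]
The cokernel of $M\colon L\otimes\OO(-1)\to L\otimes\OO$ on $\PP^1_\Bbbk$ has global sections $L_\Bbbk$, since $\OO(-1)$ has no cohomology. So elements of $L_\Bbbk$ correspond to those triples in $H_\Bbbk\times T^\infty_\Bbbk\times T^0_\Bbbk$ that agree in $H^\infty_\Bbbk$ and in $H^0_\Bbbk$. If the leading coefficient of $\Delta$ is a unit in $\Bbbk$, these two modules vanish, and
\begin{equation}\label{eq:glue}
L_\Bbbk=H_\Bbbk\oplus T^\infty_\Bbbk\oplus T^0_\Bbbk.
\end{equation}
In that case, \eqref{eq:beta} shows that $\beta$ descends to a pairing $T^\infty_\Bbbk\times T^0_\Bbbk\to\Bbbk((t))/\Bbbk[[t]]$.

\begin{proof}[Proof of Proposition~\ref{prop:bordering}]
The first assertion follows from Proposition~\ref{prop:realization}, using the matrix in \eqref{eq:jacobi}. For the converse, let $D$ and $a$ be given. We first solve the problem of Proposition~\ref{prop:realization} over each $\Z_p$, and then approximate finitely many of these solutions.

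\emph{Step I: $p$--adic solutions.} The matrix $\Phi=\beta(\alpha,\eta)-(1-t)Z$ has determinant $t^{e-G}(1-t)^n/\Delta$. Fix a prime $p$. Multiply either the first or the second column of both $\Phi$ and $\eta$ by $t^{d-e}$, and call the results $\Phi_p$ and $\eta_p$. Then
\[\Phi_p\equiv\beta(\alpha,\eta_p)\pmod{\Z[[t]]},\qquad\det\Phi_p=t^{-g}(1-t)^n/\Delta.\]
If $e<d$, the two choices cannot both reduce to elements of $t^\Z\GL_n(\F_p[[t]])$, since they differ by $\operatorname{diag}(t^{d-e},t^{e-d},1,\dots,1)$. We take one that does not. If $e=d$, then $N(-1)\ne0$ modulo $p$ by hypothesis.

In both cases, Lemma~\ref{lem:field} provides an element of $\SL_n(\F_p((s)))$. Write it as a product of elementary matrices. Since $\Delta$ is invertible in $\F_p((s))$, each factor lifts to an elementary matrix over $\Z_p((s))$ that is congruent to the identity modulo $\Delta$. Applying the product of these lifts to $a$ gives a basis $a_p$ of $P^\infty_{\Z_p}$ with the same determinant as $a$, and with $\pi(a_p)=[\alpha]$.

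Define the tuple $c_p$ by $b(a_p,c_p)=\Phi_p$. We claim that it is a basis of $P^0_{\Z_p}$ with $\pi(c_p)=[\eta_p]$. Take any tuple $y$ in $P^0_{\Z_p}$ with $\pi(y)=[\eta_p]$. By \eqref{eq:cong}, $b(a_p,y)-\Phi_p$ has entries in $\Z_p((t))$. Since $b$ pairs $P^\infty_{\Z_p}$ perfectly with $\ker\pi\subset P^0_{\Z_p}$, the entries of $c_p-y$ lie in $\ker\pi$. Comparing $\det\Phi_p$ with \eqref{eq:det} proves the claim.

Let $A_p$ and $C_p$ be the lattices spanned by $a_p$ and $c_p$. The bundle $\E(A_p,C_p)$ is trivial modulo $p$, hence trivial. Let $X_p$ be its $\Z_p$--module of global sections, which is spanned by a basis of $P_{\Z_p}$. The assignments $a_p\mapsto\alpha$ and $c_p\mapsto\eta_p$ define linear maps
\[\tau^\infty_p\colon A_p\to T^\infty_{\Z_p},\qquad\tau^0_p\colon C_p\to T^0_{\Z_p}.\]
They glue with $\pi$ to a linear map $\xi_p\colon X_p\to L_{\Z_p}$. By construction,
\begin{equation}\label{eq:polar}
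b(a_p,y)\equiv\beta(\alpha,\tau^0_p(y))\pmod{\Q_p[[t]]^n}\qquad\text{for }y\in C_p.
\end{equation}

\emph{Step II: choice of primes.} Choose $m>1$ such that the following hold over $R=\Z[1/m]$.
\begin{enumerate}[label=(\alph*)]
\item The leading coefficient of $\Delta$ is a unit.
\item There is a lattice $A_0$ for which $\E(A_0,A_0^\vee)$ is nef.
\item The module $\Psi=R[[t]]^n+\beta(\alpha,L_R[[t]])$ has torsion-free quotient in $t^{-G}R[[t]]^n$. In particular, it is free of rank $n$ over $R[[t]]$, and its formation commutes with passage to $\Q_p$.
\end{enumerate}
For (b), Lemma~\ref{lem:balance} gives a lattice of balanced type over $\Q$. Its bundle is nef, as the degree is positive. The lattice is spanned by elements of $P_\Q$, so it is defined over some $\Z[1/m]$. There $H^1(\E(-1))$ is a finitely generated torsion module, which vanishes once $m$ is sufficiently divisible. Similarly, (c) only requires killing the torsion of a finitely generated module.

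\emph{Step III: approximation.} In this step, $p$ ranges over the prime divisors of $m$, and $p$--adic lattices are extended to $\Q_p$. We construct sequences of objects over $R$, indexed by $\nu$, that converge $p$--adically for all these $p$ at once. For lattices, this means that they stay between two fixed lattices and converge in the Grassmannian of the quotient. For bases, it means that they have bounded pole orders and converge coefficientwise.

We use the following \emph{shrinking step}. Suppose that the bundles $\E^\nu=\E(A^\nu,C^\nu)$ are nef of positive degree and that the $A^\nu$ converge. For each $p$, let a sublattice of colength one of the limit be given. Then the $A^\nu$ have sublattices with quotient $R$ that converge to the given ones, and for which the bundles remain nef. The same holds for the $C^\nu$.

Indeed, over every residue field, $\E^\nu$ has a summand of positive degree. So the evaluation map $H^0(\E^\nu(-1))\to A^\nu/sA^\nu$ is non-zero modulo every prime of $R$, and its image contains a primitive vector $v$. By the long exact cohomology sequence, the kernel of any linear form on $A^\nu/sA^\nu$ with value $1$ on $v$ defines a nef bundle. These forms make up an affine space $R^{n-1}$, which is dense in $\prod_{p\mid m}\PP^{n-1}(\Q_p)$. So they can be chosen to converge as required.

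Multiply $A_0$ by a power of $t$, so that it contains every $A_p$. The $A_p$ all have the index of $a$. So they are reached from $A_0$ by chains of colength one inclusions of one and the same length. Follow these chains by shrinking steps, and after each step enlarge the lattice at $0$ to the new dual lattice. This restores the positive degree. We obtain lattices $A^\nu\to A_p$ for which $\E(A^\nu,(A^\nu)^\vee)$ is nef.

Since $A^\nu$ has the index of $a$, it has a basis with the same determinant as $a$. Over $\Q_p$, it has bases with that determinant that converge to $a_p$. Now $\SL_n(R[[s]])$ is dense in $\prod_{p\mid m}\SL_n(\Q_p[[s]])$, because the latter is generated by elementary matrices. So there are bases $a^\nu$ of $A^\nu$ over $R[[s]]$ with $a^\nu\to a_p$.

The lattices $\{y\in P^0_R\mid b(a^\nu,y)\in\Psi\}$ contain $(A^\nu)^\vee$, so together with $A^\nu$ they define nef bundles. They converge, and by \eqref{eq:polar} the limit contains $C_p$. The colength of $C_p$ in it is the degree of these bundles, since $\E(A_p,C_p)$ has degree zero. Further shrinking steps thus give lattices $C^\nu\to C_p$ such that
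\[b(a^\nu,C^\nu)\subset\Psi\qquad\text{and}\qquad\E(A^\nu,C^\nu)\text{ is nef of degree zero, hence trivial.}\]

\emph{Step IV: conclusion.} Let $X^\nu=P\cap A^\nu\cap C^\nu$. This is a saturated subgroup of $P$ of rank $n$, and a $\Z$--basis $x$ of it is a basis of $P_R$. The spaces $X^\nu\otimes\Q_p$ converge to $X_p\otimes\Q_p$. Indeed, they are intersections of convergent subspaces of a fixed finite-dimensional space, and their dimension is that of the intersection of the limits. As $X_p$ is saturated too, the modules $X^\nu\otimes\Z_p$ have bases converging to a basis of $X_p$.

The determinant of $x$ relative to a basis of $P$ is an integer multiple of a power of $t$, and the integer is a unit in $R$. For large $\nu$, it is not divisible by any $p\mid m$. Then $x$ is a basis of $P$.

Using \eqref{eq:glue}, define a linear map $\xi^\nu=(\pi,\tau^\infty,\tau^0)\colon X^\nu\otimes R\to L_R$ as follows. The map $\tau^\infty$ is given by $a^\nu\mapsto\alpha$. The map $\tau^0$ is a linear solution of
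\begin{equation}\label{eq:polar2}
b(a^\nu,y)\equiv\beta(\alpha,\tau^0(y))\pmod{R[[t]]^n}.
\end{equation}
This asks for a lift through the fixed surjection $T^0_R\to\Psi/R[[t]]^n$. Solutions exist, and they form an affine space over $R$ that is dense in the product of the $p$--adic solution spaces. By \eqref{eq:polar}, we may therefore choose $\tau^0$ to converge to $\tau^0_p$. The other two components converge automatically, so $\xi^\nu\to\xi_p$. Since $\xi_p(X_p)\subset L_{\Z_p}$ and $L_{\Z_p}$ is open in $L_{\Q_p}$, we have $\xi^\nu(X^\nu)\subset L$ for large $\nu$.

Fix such a $\nu$, and put $\xi=\xi^\nu(x)\in L^n$. Then $\pi(x)=[\xi]$ holds in $H_R$, and hence in $H$. By \eqref{eq:cong}, the Hermitian matrix $b(x,x)-\beta(\xi,\xi)$ has entries in $\Lambda$. By \eqref{eq:polar2} and the definition of $\tau^\infty$, it contains no negative powers of $t$. So it is constant, and it vanishes at $t=1$. By Proposition~\ref{prop:realization}, $\Sigma$ carries $F$.
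\end{proof}

\section{Calculations of the algebraic genus of Seifert surfaces}\label{sec:calc}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
Put $h=\frac12\deg\Delta$. By \eqref{eq:jacobi}, a 3D--cobordism of genus $g$ in $\Sigma$ gives a bordering of exponent $G-g$. With \cite[Proposition~2]{Fe}, this yields $g_0\le\ga(\Sigma)\le h$. Adding trivial handles produces $\Z$--slice surfaces of every genus $g\ge\gst(K)$. If $2g_0>r(K)$, then either $g_0=h$ or Theorem~\ref{thm:main}(iii) applies, so $\ga(\Sigma)=g_0$.

If $2g_0=r(K)$ and $g_0<h$, the same argument applies to $g_0+1$, once we know that
\[e_{g+1}(\Sigma)\le\max\{e_g(\Sigma)-1,0\}.\]
Let $D$ be a bordering of exponent $e$. If $e=0$, take $D\oplus I_2$. Otherwise, choose a primitive integer vector $v$ with $D(0)v=0$, and an integer row $u$ with $uv=1$. Then
\[\det\begin{pmatrix}D&Dv/t\\ u&0\end{pmatrix}=-t^{e-1},\]
and the block sum of this matrix with $(-1)$ is a bordering of exponent $e-1$. The last inequality of the corollary follows from $\ga(\Sigma)\le h$ and Theorem~\ref{thm:main}(ii).
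\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
The Seifert matrix of $\Sigma$ is $V_0\oplus-V_0$, where
\[V_0=\begin{pmatrix}4&2\\1&5\end{pmatrix}.\]
For $u=(2,1)^\top$, the matrix $V_0-uu^\top$ is singular. So one crossing change turns $P(5,3,7)$ into a knot with Alexander polynomial $1$, and the opposite change does the same for its mirror image. Hence $\gst=1$ by \cite[Theorem~1.1]{FL}. The Seifert matrix has corank at most $2$ modulo every prime, so $e_1(\Sigma)=0$.

Suppose $\Sigma$ contains a 3D--cobordism of genus one. Then $\Sigma_J$ has genus one and a singular Seifert form. So there are $v,w\in H_1(\Sigma)$ with $\theta(v,v)=\theta(w,v)=0$ and $\omega(w,v)=1$.

Let $\Gamma=(V_0-V_0^\top)^{-1}V_0$ act on both summands of $H_1(\Sigma)=\Z^2\oplus\Z^2$. Then $\theta(x,y)=\omega(x,\Gamma y)$ and $\Gamma^2-\Gamma+18=0$. Thus $\Z[\Gamma]$ is the ring of integers of $\Q(\sqrt{-71})$. The quadratic form $q=4x^2+3xy+5y^2$ of $V_0$ has minimum $4$, and multiplication by a field element scales it by the norm.

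Write $v=(v_1,v_2)$. Since $q(v_1)=q(v_2)$, we have $v_2=\rho v_1$ with $\rho$ of norm one. By Hilbert's Theorem~90, $\rho=\pm c/\overline c$, where $c\in\Z[\Gamma]$ is divisible neither by a rational prime nor by $\sqrt{-71}$. Then $c$ and $\overline c$ are coprime. So $y\mapsto(\overline cy,\pm cy)$ identifies the $\Z[\Gamma]$--module $\Z^2$ with $H_1(\Sigma)\cap\Q(\sqrt{-71})v$.

Under this identification, $\omega(w,\,\cdot\,)$ is a linear form on $\Z^2$ with value $1$ on $v$ and value $0$ on $\Gamma v$. Hence $\Z^2$ has a basis $v,v'$ with $\Gamma v=jv'$ for an integer $j$. This gives $q(v)=\pm j$ and $18q(v)=q(\Gamma v)=j^2q(v')$, so $q(v)q(v')=18$. But $18$ is not a product of two integers that are both at least $4$. Therefore $\ga(\Sigma)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
Let $Q$ be the nilpotent Jordan block of size $G$. Put
\[A=2I+2^{2G}Q,\qquad V=\begin{pmatrix}0&A\\A^\top-I&0\end{pmatrix}.\]
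As $V-V^\top$ is the standard symplectic matrix, $V$ is the Seifert matrix of a genus $G$ surface $\Sigma$ for some knot $K$. Since $\det V\neq0$, the genus of $K$ is $G$.

The matrix $M$ has zero diagonal blocks, and its upper right block is
\[(2-t)I+2^{2G}(1-t)Q.\]
The determinant of this block is $f=(2-t)^G$. Both $2$ and $1-t$ are units modulo $f$, so the cokernel of the block is cyclic, and thus isomorphic to $\Lambda/(f)$. By \eqref{eq:beta}, the Blanchfield pairing is the hyperbolic pairing on $\Lambda/(f)\oplus\Lambda/(\overline f)$. It is presented by $\left(\begin{smallmatrix}0&f\\ \overline f&0\end{smallmatrix}\right)$, which has signature zero at $t=1$. So $\gst(K)=1$ by \cite[Theorem~1.1]{FL}.

Let $\Sigma'$ arise by adding $j\ge0$ tubes, and suppose it contains a 3D--cobordism of genus $g$ with $2(g+j)<G$. The Seifert matrix of $\Sigma'$ contains $V$ as a submatrix. So \eqref{eq:jacobi} gives a matrix over $\Z[t]$ that borders $M$ by $2(g+j)$ rows and columns, and has determinant $t^{G+j-g}$. Substitute $t=2$. The last $G$ columns of $M$ vanish modulo $2^{2G}$. Thus, modulo $2^{2G}$, the bordered matrix has $G$ columns that are supported in fewer than $G$ rows. Its determinant $2^{G+j-g}$ is then divisible by $2^{2G}$, which contradicts $j<G/2$.
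\end{proof}

\end{document}
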